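\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}
\numberwithin{equation}{section}
\newcommand{\proof}{\noindent{\sc Proof.}\quad}
\newcommand{\proofof}[1]{\noindent{\sc Proof} of Theorem \ref{#1}.\quad}
\newcommand{\remark}{\noindent{\bf Remark.}\quad}
\newcommand{\qed}{\hfill$\Box$\par\medskip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Om}{\Omega}
\newcommand{\bom}{\overline{\Omega}}
\newcommand{\io}{\int_\Omega}
\newcommand{\na}{\nabla}
\newcommand{\vp}{\varphi}
\newcommand{\ou}{\overline{u}}
\newcommand{\ov}{\overline{v}}

\begin{document}
\title{An energy proof of uniqueness\\ in a doubly degenerate nutrient taxis system}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
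We study the no-flux problem for
\[
\left\{\begin{array}{l}
u_t=\na\cdot(uv\na u)-\chi\na\cdot(u^2v\na v)+\ell uv,\\[1mm]
v_t=\Delta v-uv,
\end{array}\right.
\]
with $\chi,\ell\ge0$, in a smoothly bounded domain $\Om\subset\R^n$. Winkler recently proved by duality that locally bounded weak solutions are unique when $0\le u_0\in L^\infty(\Om)$ and $0<v_0\in W^{1,\infty}(\Om)$. We derive this theorem from one Gr\"onwall inequality for the difference of two solutions in $(H^1(\Om))^\star\times L^2(\Om)$. The proof uses no dual problem and no regularity theory, and it dispenses with the earlier hypothesis $\na u^2\in L^2_{loc}$.

\smallskip\noindent
We also shorten the passage from uniqueness to continuous dependence in $L^\infty(\Om\times(0,\infty))$ for uniformly bounded solutions.

\smallskip\noindent
{\bf Key words:} chemotaxis, degenerate diffusion, uniqueness, $H^{-1}$ method\\
{\bf MSC 2020:} 35A02 (primary); 35B30, 35K65, 92C17 (secondary)
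\end{abstract}

\section{Introduction}

Let $n\ge1$, let $\Om\subset\R^n$ be a bounded domain with smooth boundary, and let $\chi\ge0$ and $\ell\ge0$. The subject of this note is the problem
\begin{equation}\label{0}
\left\{\begin{array}{ll}
u_t=\na\cdot(uv\na u)-\chi\na\cdot(u^2v\na v)+\ell uv,\quad & x\in\Om,\ t>0,\\[1mm]
v_t=\Delta v-uv, & x\in\Om,\ t>0,\\[1mm]
(uv\na u-\chi u^2v\na v)\cdot\nu=\na v\cdot\nu=0, & x\in\partial\Om,\ t>0,\\[1mm]
u(x,0)=u_0(x),\quad v(x,0)=v_0(x), & x\in\Om,
\end{array}\right.
\end{equation}
with initial data such that
\begin{equation}\label{init}
0\le u_0\in L^\infty(\Om),\qquad v_0\in W^{1,\infty}(\Om),\qquad v_0>0\ \mbox{ in }\bom.
\end{equation}
It describes a bacterial colony of density $u$ which feeds on a scarce nutrient of concentration $v$ (\cite{kawasaki}, \cite{leyva}, \cite{plaza}). Global bounded weak solutions have been constructed in intervals and in convex planar domains; see, for instance, \cite{win_TRAN} and \cite{zhang_li}. Since the diffusivity $uv$ vanishes with either unknown, their uniqueness is not covered by standard parabolic theory.

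We know of two uniqueness proofs. Chen and Du \cite{chen_du} treat the case $n=\chi=\ell=1$, for H\"older continuous $u_0$ with $1/u_0\in L^1(\Om)$, by an energy estimate for $v$ and a primitive of $u+v$. Winkler \cite[Theorem 1.2]{win} covers all dimensions and all data satisfying (\ref{init}). He smooths the two given solutions, solves a sequence of non-degenerate backward cross-diffusion systems, estimates their solutions, and passes to the limit in a duality identity.

\medskip\noindent
{\bf Main results I: Uniqueness by an energy estimate.}\quad
Our main purpose is to give a short and direct proof of Winkler's theorem. We work with the following solution concept.

\begin{defi}\label{def}
Assume (\ref{init}), and let $T\in(0,\infty]$. A {\em weak solution} of (\ref{0}) in $\Om\times(0,T)$ is a pair $(u,v)$ of nonnegative functions with
\[
u,\ \frac1v\in L^\infty_{loc}(\bom\times[0,T))\qquad\mbox{and}\qquad v\in L^\infty_{loc}([0,T);W^{1,\infty}(\Om))
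\]
such that
\begin{align}
-\int_0^T\!\!\io u\vp_t-\io u_0\vp(\cdot,0)
&=\int_0^T\!\!\io\Big\{\frac12u^2v\Delta\vp+u^2\Big(\frac12+\chi v\Big)\na v\cdot\na\vp+\ell uv\vp\Big\},\label{wu}\\
-\int_0^T\!\!\io v\vp_t-\io v_0\vp(\cdot,0)
&=\int_0^T\!\!\io\big\{v\Delta\vp-uv\vp\big\}\label{wv}
\end{align}
for every $\vp\in C_0^\infty(\bom\times[0,T))$ with $\na\vp\cdot\nu=0$ on $\partial\Om\times(0,T)$.
\end{defi}

\remark
The locally bounded weak solutions of \cite[Definition 1.1]{win} are exactly those weak solutions which in addition satisfy $\na u^2\in L^2_{loc}(\bom\times[0,T);\R^n)$. The next theorem therefore contains \cite[Theorem 1.2]{win}.

\medskip
We write $\|\cdot\|$ for the norm of $L^2(\Om)$, and $\|\cdot\|_\star$ for the norm dual to $\|f\|_{H^1}:=(\|f\|^2+\|\na f\|^2)^{1/2}$.

\begin{theo}\label{theo1}
Assume (\ref{init}), and let $T\in(0,\infty]$. Then (\ref{0}) has at most one weak solution in $\Om\times(0,T)$.

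More precisely, let $(u,v)$ and $(\ou,\ov)$ be weak solutions in $\Om\times(0,T)$ with initial data $(u_0,v_0)$ and $(\ou_0,\ov_0)$ as in (\ref{init}). Let $T_0\in(0,T)$ and $M\ge1$ be such that
\begin{equation}\label{M}
u,\ \ou,\ v,\ \ov,\ \frac1v,\ |\na v|\ \le M\qquad\mbox{a.e.\ in }\Om\times(0,T_0).
\end{equation}
Then, with some $C=C(M,\chi,\ell)>0$ and for a.e.\ $t\in(0,T_0)$,
\begin{equation}\label{stab}
\|(u-\ou)(\cdot,t)\|_\star^2+\|(v-\ov)(\cdot,t)\|^2\le e^{Ct}\big\{\|u_0-\ou_0\|_\star^2+\|v_0-\ov_0\|^2\big\}.
\end{equation}
\end{theo}

The proof tests the equation for $u-\ou$ with $(1-\Delta)^{-1}(u-\ou)$, and the equation for $v-\ov$ with $v-\ov$. The resulting dissipation controls $u^2-\ou^2$ in $L^2(\Om)$, but not $u-\ou$. This suffices, because $u-\ou$ always comes with a factor $u$ or $\ou$, except in the reaction term $v(u-\ou)$. That term needs no dissipation of $u$, since multiplication by the Lipschitz function $v$ is bounded with respect to $\|\cdot\|_\star$.

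Such test functions are classical for the porous medium equation (\cite{brezis}, \cite{brezis_crandall}), and they also serve to derive a priori bounds for signal-dependent motilities (\cite{tao_win}). The closest precedent is \cite{chen_du}, whose functional is a one-dimensional version of ours. There the reaction term is absorbed into the degenerate dissipation, which leads to the condition on $1/u_0$. Our norm is also dual to the $H^1\times L^2$ norm in which the backward solutions are estimated in \cite[Lemma 2.3]{win}.

\medskip\noindent
{\bf Main results II: Continuous dependence for all times.}\quad
In \cite{win}, uniqueness is combined with known $L^\infty$ bounds to obtain continuous dependence on the whole time axis. This step can be shortened as well. Let $X$ be the set of all
\[
d=(\chi,\ell,u_0,v_0)\in[0,\infty)^2\times C^0(\bom)\times W^{1,\infty}(\Om)
\]
satisfying (\ref{init}) and $u_0\not\equiv0$, with the product metric. For $\Lambda>0$, let $X_\Lambda$ consist of those $d\in X$ for which (\ref{0}) has a classical solution with $u,v\in C^0(\bom\times[0,\infty))\cap C^{2,1}(\bom\times(0,\infty))$ and $0<u\le\Lambda$. Its closure in $X$ is denoted by $\overline{X_\Lambda}$.

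\begin{theo}\label{theo2}
Let $\Lambda>0$. For each $d\in\overline{X_\Lambda}$, the problem (\ref{0}) has exactly one weak solution $S(d)=(u,v)$ in $\Om\times(0,\infty)$. It satisfies $u\le\Lambda$ and
\begin{equation}\label{reg}
u,v\in C^0(\bom\times[0,\infty)),\quad v\in C^{2,1}(\bom\times(0,\infty)),\quad \na u^2\in L^2_{loc}(\bom\times[0,\infty);\R^n).
\end{equation}
The map $S:\overline{X_\Lambda}\to(L^\infty(\Om\times(0,\infty)))^2$ is continuous.
\end{theo}

\remark
This yields \cite[Theorems 1.3 and 1.4]{win} once the a priori bounds which that paper takes from the literature are inserted. Given $K,L,\delta>0$, let $O\subset X$ be the open set defined by
\[
\chi,\ell<L,\qquad \|u_0\|_{L^\infty(\Om)},\ \|v_0\|_{L^\infty(\Om)},\ \|\na\ln v_0\|_{L^\infty(\Om)}<K,\qquad \io u_0>\frac1K,\qquad \io v_0<\delta.
\]
For $n\le3$, those bounds, as collected in \cite[Lemma 3.1]{win}, provide $\delta=\delta(K,L)$ and $\Lambda=\Lambda(K,L)$ such that $(\chi,\ell,u_0+\varepsilon,v_0)\in X_\Lambda$ whenever $d\in O$, $u_0\in W^{1,\infty}(\Om)$ and $\varepsilon\in(0,1)$. Here $\delta\to\infty$ as $L\searrow0$, and $\delta=\infty$ is allowed if $n\le2$ and $\Om$ is convex. By density, $O\subset\overline{X_\Lambda}$, so Theorem \ref{theo2} applies on $O$. We do not reprove these bounds, and they are not used in the proofs of Theorems \ref{theo1} and \ref{theo2}.

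\section{Uniqueness. Proof of Theorem \ref{theo1}}

Let $A$ be the operator $1-\Delta$ in $L^2(\Om)$ with homogeneous Neumann boundary conditions. We fix two weak solutions, $T_0$ and $M$ as in Theorem \ref{theo1}, and set
\[
w:=u-\ou,\qquad z:=v-\ov,\qquad \phi:=A^{-1}w,\qquad \sigma:=u^2-\ou^2=(u+\ou)w.
\]
By the definition of $A$, for a.e.\ $t\in(0,T_0)$ we have
\begin{equation}\label{dual}
\io w\psi=\io(\phi\psi+\na\phi\cdot\na\psi)\qquad\mbox{for all }\psi\in H^1(\Om),
\end{equation}
so that $\|w\|_\star=\|\phi\|_{H^1}$. The differences of the nonlinear terms in (\ref{wu}) and (\ref{wv}) are the bounded functions
\begin{align*}
P&:=\tfrac12(u^2v-\ou^2\ov)=\tfrac12v\sigma+\tfrac12\ou^2z,\\
F&:=u^2(\tfrac12+\chi v)\na v-\ou^2(\tfrac12+\chi\ov)\na\ov
=\sigma(\tfrac12+\chi v)\na v+\chi\ou^2z\na v+\ou^2(\tfrac12+\chi\ov)\na z,\\
R&:=uv-\ou\,\ov=vw+\ou z.
\end{align*}
We first justify the use of $\phi$ and $z$ as test functions.

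\begin{lem}\label{lem1}
The function $E:=\|\phi\|_{H^1}^2+\|z\|^2$ agrees a.e.\ with an absolutely continuous function on $[0,T_0]$. This function satisfies $E(0)=\|u_0-\ou_0\|_\star^2+\|v_0-\ov_0\|^2$ and
\begin{equation}\label{id}
\frac12E'+\io Pw+\io|\na z|^2=\io P\phi+\io F\cdot\na\phi+\io R\,(\ell\phi-z)\qquad\mbox{a.e.\ in }(0,T_0).
\end{equation}
\end{lem}

\proof
Let $(e_k)_{k\in\N}\subset C^\infty(\bom)$ be an orthonormal basis of $L^2(\Om)$ with $Ae_k=\lambda_ke_k$. We take $\vp=\zeta(t)e_k(x)$ with $\zeta\in C_0^\infty([0,T_0))$ in (\ref{wu}) and (\ref{wv}) for both solutions, and subtract. It follows that $\alpha_k:=\io we_k$ and $\beta_k:=\io ze_k$ have Lipschitz representatives, with initial values $\io(u_0-\ou_0)e_k$ and $\io(v_0-\ov_0)e_k$, and that
\[
\alpha_k'=\io\big(P\Delta e_k+F\cdot\na e_k+\ell Re_k\big),\qquad
\beta_k'=-\io\big(\na z\cdot\na e_k+Re_k\big).
\]
We multiply these equations by $\alpha_k/\lambda_k$ and $\beta_k$, sum over $k\le N$, and integrate in time. With $\phi_N:=\sum_{k\le N}\lambda_k^{-1}\alpha_ke_k$ and $z_N:=\sum_{k\le N}\beta_ke_k$, this gives
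\[
\frac12\Big[\|\phi_N\|_{H^1}^2+\|z_N\|^2\Big]_0^t
=\int_0^t\!\!\io\big\{P\Delta\phi_N+F\cdot\na\phi_N-\na z\cdot\na z_N+R\,(\ell\phi_N-z_N)\big\}.
\]
The $e_k$ are also an orthogonal basis of $H^1(\Om)$. Hence $\phi_N\to\phi$ and $z_N\to z$ in $L^2((0,T_0);H^1(\Om))$, and $\Delta\phi_N\to\Delta\phi=\phi-w$ in $L^2(\Om\times(0,T_0))$. Letting $N\to\infty$, we obtain the integrated form of (\ref{id}) for a.e.\ $t$, with the stated initial value.
\qed

It remains to estimate the terms in (\ref{id}).

\medskip
\proofof{theo1}
Let $D:=(\|\sigma\|^2+\|\na z\|^2)^{1/2}$, and let $C$ denote constants depending only on $M$, $\chi$ and $\ell$. Since $u,\ou\ge0$, we have $\sigma^2\le2M\sigma w$ and $\ou|w|\le|\sigma|$. Together with $v\ge1/M$, this shows that
\begin{equation}\label{e1}
\io Pw=\frac12\io v\sigma w+\frac12\io\ou^2wz\ \ge\ \frac{\|\sigma\|^2}{4M^2}-\frac M2D\sqrt E.
\end{equation}
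Next, (\ref{M}) gives $|P|+|F|\le C(|\sigma|+|z|+|\na z|)$, and therefore
\begin{equation}\label{e2}
\io P\phi+\io F\cdot\na\phi\ \le\ C\sqrt E\,(D+\sqrt E).
\end{equation}
Finally, let $\psi:=\ell\phi-z$. By (\ref{M}), $\|v\psi\|_{H^1}\le C\|\psi\|_{H^1}\le C(D+\sqrt E)$. Applying (\ref{dual}) to $v\psi$, we find that
\begin{equation}\label{e3}
\io R\psi=\io w\,(v\psi)+\io\ou z\psi\ \le\ \|\phi\|_{H^1}\|v\psi\|_{H^1}+M\|z\|\,\|\psi\|\ \le\ C\sqrt E\,(D+\sqrt E).
\end{equation}
Inserting (\ref{e1})--(\ref{e3}) into (\ref{id}) and using Young's inequality, we obtain
\[
\frac12E'+\frac{D^2}{4M^2}\ \le\ C\sqrt E\,(D+\sqrt E)\ \le\ \frac{D^2}{4M^2}+CE.
\]
Thus $E'\le CE$, and (\ref{stab}) follows. By Definition \ref{def}, for every $T_0<T$ there is some $M$ satisfying (\ref{M}). Two weak solutions with the same initial data therefore coincide a.e.\ in $\Om\times(0,T)$.
\qed

\section{Continuous dependence. Proof of Theorem \ref{theo2}}

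As in \cite{win_TRAN} and \cite{win}, we use the decay of the nutrient to transform $[0,\infty)$ into a bounded time interval. The pointwise control of $v$ needed for this is imported in \cite[Lemma 3.2]{win} from the theory of Harnack inequalities. For bounded $u$ it follows directly from the positivity of the heat kernel.

\begin{lem}\label{lem2}
Let $M\ge1$. There exist $C>0$ and $\gamma>0$, depending only on $M$ and $\Om$, with the following property. If $d\in X_M$ satisfies $\io u_0\ge1/M$, $v_0\ge1/M$ and $\|v_0\|_{W^{1,\infty}(\Om)}\le M$, then the corresponding classical solution and $m(t):=\io v(\cdot,t)$ satisfy
\begin{equation}\label{v}
\frac mC\le v\le Cm,\qquad \frac{e^{-Mt}}M\le v\le Ce^{-\gamma t},\qquad |\na v|\le C\qquad\mbox{in }\Om\times(0,\infty).
\end{equation}
\end{lem}

\proof
Let $(e^{\tau\Delta})_{\tau\ge0}$ be the Neumann heat semigroup. Since $0\le u\le M$, the comparison principle gives
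\begin{equation}\label{comp}
e^{-M\tau}e^{\tau\Delta}v(\cdot,t)\le v(\cdot,t+\tau)\le e^{\tau\Delta}v(\cdot,t)\qquad\mbox{for all }t,\tau\ge0.
\end{equation}
In particular, $e^{-Mt}/M\le v\le M$, so $\max v(\cdot,t)\le C\min v(\cdot,t)$ for $t\le1$. The heat kernel at time $1$ lies between two positive constants on $\bom\times\bom$. Hence (\ref{comp}) with $\tau=1$ gives the same inequality for $t\ge1$, which proves the first claim. As $\io u$ is nondecreasing, we have $m'=-\io uv\le-m/(CM)$, and the second claim follows. The third results from
\[
v(\cdot,t)=e^{-tA}v_0+\int_0^te^{-(t-\tau)A}\big((1-u)v\big)(\cdot,\tau)\,d\tau
\]
and the standard estimates $\|\na e^{t\Delta}f\|_{L^\infty}\le C\|f\|_{W^{1,\infty}}$ and $\|\na e^{t\Delta}f\|_{L^\infty}\le C(1+t^{-1/2})\|f\|_{L^\infty}$.
\qed

Like \cite{win}, we rely on the following special case of the continuity theorem of Porzio and Vespri \cite[Theorem 1.3 and Remark 1.4]{PV}.

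\begin{lem}\label{lem3}
Let $M\ge1$, and let ${\cal K}\subset C^0(\bom)$ be compact. Consider all classical solutions $U\in C^0(\bom\times[0,1))$ of
\begin{equation}\label{U}
U_s=\na\cdot(aU\na U-bU^2)+cU\ \mbox{ in }\Om\times(0,1),\qquad (aU\na U-bU^2)\cdot\nu=0\ \mbox{ on }\partial\Om\times(0,1),
\end{equation}
with $0<U\le M$ and $U(\cdot,0)\in{\cal K}$, where the coefficients are functions of $(x,s)$ satisfying $1/M\le a\le M$ and $|b|,|c|\le M$. These solutions have a common modulus of continuity in $\bom\times[0,1)$. For each $\tau\in(0,1)$, they are uniformly H\"older continuous in $\bom\times[\tau,1)$.
\end{lem}

One application of the Arzel\`a--Ascoli theorem, in the time variable $e^{-\gamma t}$, now gives convergence on the whole half-line.

\begin{lem}\label{lem4}
Let $(d_k)_{k\in\N}\subset X_\Lambda$ converge to $d\in X$. Then the corresponding classical solutions $(u_k,v_k)$ converge uniformly in $\bom\times[0,\infty)$ to a weak solution $(u,v)$ of (\ref{0}) with data $d$. This solution satisfies $u\le\Lambda$ and (\ref{reg}).
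\end{lem}

\proof
Lemma \ref{lem2} applies with some $M$ independent of $k$, and all constants below are independent of $k$. Let $m_k:=\io v_k$ and $J_k:=\int_0^\infty m_k$. By (\ref{v}), we have $1/C\le J_k\le C$, and $s_k(t):=J_k^{-1}\int_0^tm_k$ maps $[0,\infty)$ diffeomorphically onto $[0,1)$, with
\[
|s_k(t)-s_k(t')|\le C|e^{-\gamma t}-e^{-\gamma t'}|.
\]
The function defined by $U_k(x,s_k(t)):=u_k(x,t)$ solves (\ref{U}) with $a=J_kv_k/m_k$, $b=\chi_ka\na v_k$ and $c=\ell_ka$. By (\ref{v}), Lemma \ref{lem3} applies. The $u_k$ are therefore uniformly equicontinuous as functions of $(x,r)\in\bom\times(0,1]$, where $r:=e^{-\gamma t}$.

The same holds for the $v_k$. Indeed, by (\ref{v}) they are uniformly Lipschitz in $x$ and bounded by $Cr$. Their time increments are controlled by (\ref{comp}), because $e^{\tau\Delta}f\to f$ as $\tau\searrow0$ uniformly for $f$ in compact subsets of $C^0(\bom)$.

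Every subsequence thus has a further subsequence which converges uniformly in $\bom\times[0,\infty)$ to some continuous pair $(u,v)$ with $0\le u\le\Lambda$. By (\ref{v}), $v\ge e^{-Mt}/M$, and along this subsequence $\na v_k\to\na v$ weakly-$\star$ in $L^\infty(\Om\times(0,\infty))$. Since (\ref{wu}) and (\ref{wv}) are affine in $\na v$, the limit is a weak solution with data $d$. By Theorem \ref{theo1} it does not depend on the subsequence, so the whole sequence converges.

It remains to complete the verification of (\ref{reg}). By Lemma \ref{lem3} and (\ref{v}), the $u_k$ are uniformly H\"older continuous on compact subsets of $\bom\times(0,\infty)$. Schauder estimates (\cite{LSU}) for $v_{kt}=\Delta v_k-u_kv_k$ then give $v\in C^{2,1}(\bom\times(0,\infty))$. Testing the first equation with $u_k^2$ and using Young's inequality, we obtain
\[
\frac13\frac d{dt}\io u_k^3+\frac14\io v_k|\na u_k^2|^2\le\chi_k^2\io u_k^4v_k|\na v_k|^2+\ell_k\io u_k^3v_k\le C.
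\]
As $v_k\ge e^{-Mt}/M$, this bounds $\na u_k^2$ in $L^2(\Om\times(0,T))$ for each $T>0$, and the bound passes to the limit.
\qed

\proofof{theo2}
Lemma \ref{lem4} and Theorem \ref{theo1} give existence, uniqueness and regularity of $S(d)$ for $d\in\overline{X_\Lambda}$. Now let $d_k\to d$ in $\overline{X_\Lambda}$. By Lemma \ref{lem4}, we can choose $d_k'\in X_\Lambda$ within distance $1/k$ of $d_k$ such that $\|S(d_k')-S(d_k)\|_{L^\infty(\Om\times(0,\infty))}\le1/k$. Then $d_k'\to d$, so $S(d_k')\to S(d)$ uniformly by the same lemma. Hence $S(d_k)\to S(d)$ uniformly in $\Om\times(0,\infty)$.
\qed

\end{document}
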